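# An elementary proof of Anand's closed form for unitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anand proved that every based harmonic map $S^2\to \mathrm U(N)$ is given by the inverse of a linear matrix pencil whose size is determined by the energy. His proof uses a twistor correspondence and monads on $\mathbb P^2$. We give a short proof by calculus and linear algebra. The main point is that the harmonic map is an affine function, with constant coefficients, of the orthogonal projection onto a single holomorphic curve in a Grassmannian.

## 1. Introduction

Write $z=x+iy\in S^2=\mathbb C\cup\{\infty\}$, $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. For matrices put $\langle M,M'\rangle=\operatorname{tr}(MM'^*)$ and $|M|^2=\langle M,M\rangle$. A *based uniton* is a smooth map $S:S^2\to\mathrm U(N)$ with $S(\infty)=I$ and
$$(S^{-1}S_x)_x+(S^{-1}S_y)_y=0.$$
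Its energy is $\mathcal E(S)=\frac12\int_{\mathbb R^2}\big(|S^{-1}S_x|^2+|S^{-1}S_y|^2\big)\,dx\,dy$.

**Theorem 1** (Anand [2, Theorem A]). *Let $S$ be a based uniton. Then $\mathcal E(S)=8\pi d$ for an integer $d\ge0$. With $k=2d$, there are constant matrices $a,b,\alpha_1,\alpha_2$, of sizes $N\times k$, $k\times N$, $k\times k$, $k\times k$, such that*
$$S=I+a\,\alpha_2^{-1}\big(\alpha_1-2(x+iy\alpha_2)\big)^{-1}b. \tag{1}$$
*The inverses exist for every $(x,y)\in\mathbb R^2$.*

**Normalisation.** Anand's $k$ is a second Chern class, which is twice the degree $d$ (compare [2, §10.5]). He writes the energy as $8\pi k$, which corresponds to the metric $2\operatorname{tr}(MM^*)$. The size $2d$ cannot be lowered in general. Indeed,
$$\frac1{1+|z|^2}\begin{pmatrix}|z|^2-1&2z\\-2\bar z&|z|^2-1\end{pmatrix}$$
conformally parametrises a great sphere in $\mathrm{SU}(2)$ and has $\mathcal E=8\pi$. For the direct sum of $d$ copies, $S(0)-I$ has rank $2d$.

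### Previous work

The only proof of Theorem 1 that I know is Anand's. It rests on his earlier paper [1], which constructs a twistor bundle, extends it to a ruled surface by Sobolev methods, and identifies its Chern class with the energy. In [2] this bundle is moved birationally to $\mathbb P^2$ and represented by a monad, and $S$ is recovered as a monodromy. The method is extended to Ward solitons in [3].

Uhlenbeck [10] proved that extended solutions on $S^2$ are Laurent polynomials, and Segal [8] turned them into holomorphic curves in Grassmannians. Valli proved that the energy is quantised [11] and, by interpolation theory, that unitons are rational [12]. Ferreira–Simões–Wood [4] and Svensson–Wood [9] give explicit formulae for all unitons as products of reflections built from meromorphic data. Those formulae are of a different kind from (1).

### What is new

The new contribution is the proof, which occupies §§2–4 and has three steps.

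1. The extended solution is a Laurent polynomial. We reprove this theorem of Uhlenbeck by the maximum principle.
2. The map $S$ is an affine function of the orthogonal projection $P$ onto Segal's curve. This is identity (5), and it replaces the twistor correspondence and the monodromy computation.
3. Partial fractions express $P$ through the inverse of a $2d\times2d$ pencil. This replaces the monad. The determinant of the pencil gives the energy.

None of the results cited above is assumed in this proof. It also shows that in (1) one can always take
$$\alpha_2=J:=\operatorname{diag}(I_d,-I_d).$$

Identity (5) is a boundary form of the classical formula for the reproducing kernel of a shift-invariant subspace. Step 3 borrows from linear systems theory: minimal realisations (Kalman [6]), the eigenvector test (Hautus [5]), and the link between their size and the degree of a curve in a Grassmannian (Martin–Hermann [7]). We prove what we need.

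Section 5 is a supplement, not needed for Theorem 1. It shows that the same construction also gives Anand's monad equations and his parametrisation of unitons.

## 2. The extended solution

Put $U=\frac12S^{-1}\partial S$ and $V=\frac12S^{-1}\bar\partial S=-U^*$. Then
$$\mathcal E(S)=8\int_{\mathbb R^2}|V|^2\,dx\,dy. \tag{2}$$
Harmonicity says $\bar\partial U+\partial V=0$, and the Maurer–Cartan identity says $\bar\partial U-\partial V=2[U,V]$. Thus
$$\bar\partial U=[U,V]=-\partial V.$$
It follows that for $|\lambda|=1$ the form $(1-\lambda^{-1})U\,dz+(1-\lambda)V\,d\bar z$ is flat. It is $\mathfrak u(N)$-valued and smooth on the simply connected surface $S^2$. So there is a unique smooth $E:S^2\times S^1\to\mathrm U(N)$ with
$$\partial E=(1-\lambda^{-1})EU,\qquad \bar\partial E=(1-\lambda)EV,\qquad E(\infty,\lambda)=I. \tag{3}$$
By uniqueness, $E(z,1)=I$ and $E(z,-1)=S(z)$.

**Lemma 2.** *For some $n\geq1$ we have $E=\sum_{|j|\le n}T_j(z)\lambda^j$.*

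*Proof.* Let $T_j$, $j\in\mathbb Z$, be the Fourier coefficients of $E$. They and their derivatives decay rapidly in $j$, and (3) reads
$$\partial T_j=(T_j-T_{j+1})U,\qquad \bar\partial T_j=(T_j-T_{j-1})V .$$
These equations have the same form in the coordinate $1/z$. They express each derivative of $T_j$ of order $r$ linearly in $T_{j-r},\dots,T_{j+r}$. Since $T_j(\infty)=0$ for $j\neq0$, each $T_j$ vanishes at $\infty$ to order at least $|j|$.

As $U=O(|z|^{-2})$, we can choose an integer $n>\sup\,(1+|z|^2)^2|U|^2$. Put $m=n+1$ and $h=\sum_{j\ge m}|T_j|^2$. Then $h$ is smooth on $S^2$ and $h=O(|z|^{-2m})$.

Let $c_j=\langle T_jU,T_{j-1}\rangle=-\langle T_j,T_{j-1}V\rangle$. Then $\partial|T_j|^2=c_j-c_{j+1}$, so $\partial h=c_m$ and
$$\begin{aligned}\bar\partial\partial h&=\langle T_mUV-T_{m-1}VU,\,T_{m-1}\rangle+\langle T_mU,\,(T_{m-1}-T_m)U\rangle\\&=|T_{m-1}V|^2-|T_mU|^2 .\end{aligned}$$
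Also $|\partial h|^2\le h\,|T_{m-1}V|^2$ and $|T_mU|^2\le h|U|^2$. Hence $\partial\bar\partial\log h\ge-|U|^2$ wherever $h>0$, and at such points
$$\partial\bar\partial\log\big((1+|z|^2)^nh\big)\ \ge\ \frac n{(1+|z|^2)^2}-|U|^2\ >\ 0 .$$
So $(1+|z|^2)^nh$ has no positive maximum. It tends to $0$ at infinity, so $h\equiv0$. The symmetry $(z,\lambda)\mapsto(\bar z,\lambda^{-1})$ deals with $j<-n$. ∎

## 3. The uniton is an affine function of a projection

Give $H=\mathbb C^N[\lambda,\lambda^{-1}]$ the norm $|\sum f_j\lambda^j|^2=\sum|f_j|^2$. Write $H=H_+\oplus H_-$, where $H_+$ contains the powers $j\ge0$ and $H_-$ the powers $j<0$. Let $\Pi$ be the orthogonal projection onto $H_+$.

Multiplication by $E(z)$ is a unitary operator on $H$, with inverse $\sum T_j^*\lambda^{-j}$. Therefore
$$P(z)=E(z)\,\Pi\,E(z)^{-1}$$
is the orthogonal projection onto $E(z)H_+$, and $P(\infty)=\Pi$. By Lemma 2, $P$ is the identity on $\lambda^nH_+$ and zero on $\lambda^{-n}H_-$. So we may regard $P$ as a projection in the remaining finite-dimensional space
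$$L=\bigoplus_{j=-n}^{n-1}\lambda^j\,\mathbb C^N .$$
Define constant linear maps $\kappa:\mathbb C^N\to L$ and $\operatorname{ev}:L\to\mathbb C^N$ by
$$\kappa u=\sum_{j=-n}^{n-1}\lambda^ju=\frac{\lambda^{-n}-\lambda^n}{1-\lambda}\,u,\qquad \operatorname{ev}f=f(-1).$$

**Lemma 3.** *We have*
$$(\bar\partial P)P=0,\qquad |\bar\partial P|=|V|, \tag{4}$$
$$S=I+2\operatorname{ev}\,(P-\Pi)\,\kappa . \tag{5}$$

*Proof.* By (3),
$$E^{-1}(\bar\partial P)E=[(1-\lambda)V,\Pi]=V(\Pi\lambda-\lambda\Pi).$$
This is the operator $f\mapsto Vf_{-1}$. It kills $H_+$ and has Hilbert–Schmidt norm $|V|$, which proves (4).

Next write
$$E^{-1}\kappa u=\frac{\lambda^{-n}E^{-1}-I}{1-\lambda}\,u+\frac{I-\lambda^nE^{-1}}{1-\lambda}\,u .$$
The first numerator is a polynomial in $\lambda^{-1}$, the second is a polynomial in $\lambda$, and both vanish at $\lambda=1$. So the first term lies in $H_-$ and the second in $H_+$. Applying $E\Pi$ gives
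$$P\kappa u=\frac{E-\lambda^n}{1-\lambda}\,u,\qquad\text{and hence}\qquad (P-\Pi)\kappa u=\frac{E-I}{1-\lambda}\,u .$$
Setting $\lambda=-1$ proves (5). ∎

## 4. A closed form for the projection

**Lemma 4.** *Let $P(z)$, $z\in S^2$, be a smooth family of orthogonal projections in a finite-dimensional Hermitian space $L$, with $(\bar\partial P)P=0$. Put $\Pi=P(\infty)$. Then there are an integer $d\ge0$ and linear maps $A:\mathbb C^d\to\mathbb C^d$, $B:L\to\mathbb C^d$, $C:\mathbb C^d\to L$ such that*
$$X(z)=\begin{pmatrix}z-A&-BB^*\\ C^*C&\bar z-A^*\end{pmatrix}$$
*is invertible for every $z\in\mathbb C$, and*
$$P-\Pi=\begin{pmatrix}C&B^*\end{pmatrix}X^{-1}\begin{pmatrix}B\\C^*\end{pmatrix},\qquad \int_{\mathbb R^2}|\bar\partial P|^2\,dx\,dy=\pi d. \tag{6}$$

*Proof.* **Choice of $A,B,C$.** Near any $z_0\in S^2$, the space $\operatorname{im}P(z)$ is the graph of a smooth family of maps $Q(z):\operatorname{im}P(z_0)\to\ker P(z_0)$. Applying $\bar\partial$ to $P(u+Qu)=u+Qu$ gives
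$$(\bar\partial Q)u\in\operatorname{im}P(z)\cap\ker P(z_0)=0.$$
So $\operatorname{im}P$ is a holomorphic map from $S^2$ to a Grassmannian.

Put $L_+=\operatorname{im}\Pi$ and $L_-=\ker\Pi$. Off a finite set, $\operatorname{im}P(z)$ is the graph of a map $F(z):L_+\to L_-$, and $F(\infty)=0$. The entries of $F$ are ratios of Plücker coordinates, so they are meromorphic on $S^2$, hence rational. Extend $F(z)$ by zero on $L_-$.

By partial fractions, $F$ is a sum of constant rank-one maps $L_+\to L_-$ multiplied by functions $(z-z_0)^{-r}$ with $r\ge1$. Each such function is the corner entry of the resolvent of a Jordan block. Taking the direct sum of these blocks gives
$$F(z)=C(z-A)^{-1}B,\qquad B|_{L_-}=0,\qquad \operatorname{im}C\subset L_- .$$
Choose such a representation with the size $d$ of $A$ as small as possible. Then
$$\ker C\text{ contains no eigenvector of }A,\qquad \ker B^*\text{ contains no eigenvector of }A^*. \tag{7}$$
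Indeed, given such an eigenvector $v$, we could replace $\mathbb C^d$ by $\mathbb C^d/\mathbb Cv$ in the first case and by $v^\perp$ in the second.

**Invertibility.** Suppose $X(z)\binom vw=0$. Then
$$|B^*w|^2=\langle(z-A)v,w\rangle=\langle v,(\bar z-A^*)w\rangle=-|Cv|^2 .$$
So $Cv=0$ and $B^*w=0$, and then $(z-A)v=0$ and $(\bar z-A^*)w=0$. By (7), $v=w=0$.

**The formula for $P$.** By continuity we may exclude finitely many $z$, including the eigenvalues of $A$. Given $f=f_++f_-\in L_+\oplus L_-$, solve $X\binom vw=\binom{Bf}{C^*f}$. The two rows of this equation are
$$(z-A)v=B(f_++B^*w),\qquad (\bar z-A^*)w=C^*(f_--Cv).$$
Hence $Cv=F(f_++B^*w)$ and $B^*w=F^*(f_--Cv)$, so
$$f=(1+F)(f_++B^*w)+(1-F^*)(f_--Cv).$$
The first term lies in the graph $(1+F)L_+$. The second lies in $(1-F^*)L_-$, which is orthogonal to the graph. Thus $Pf=f_++Cv+B^*w$, which is the first formula in (6).

**The integral.** Let $\Phi=1+F:L_+\to L$ and $G=\Phi^*\Phi=1+F^*F$, so that $P=\Phi G^{-1}\Phi^*$. Since $\Phi$ is holomorphic,
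$$\partial P=(1-P)\Phi'G^{-1}\Phi^*,\qquad \partial\log\det G=\operatorname{tr}(G^{-1}\Phi^*\Phi').$$
Therefore
$$\bar\partial\partial\log\det G=\operatorname{tr}\big(G^{-1}\Phi'^*(1-P)\Phi'\big)=|\partial P|^2=|\bar\partial P|^2 .$$
Taking a Schur complement and using $\det(1+MM')=\det(1+M'M)$ gives
$$\det X=\det(z-A)\,\det(\bar z-A^*+C^*FB^*)=|\det(z-A)|^2\det G .$$
Since $\det X$ never vanishes, it is positive on all of $\mathbb C$. We obtain $|\bar\partial P|^2=\frac14\Delta\log\det X$ off a finite set, and so everywhere by continuity.

The polynomial $\det X$ is $|z|^{2d}$ plus terms of lower degree in $x,y$. So on the circle $|z|=r$ the radial derivative of $\log\det X$ is $2d/r+O(r^{-2})$. Green's theorem gives $\int|\bar\partial P|^2=\frac14\cdot2\pi\cdot2d=\pi d$. ∎

**Proof of Theorem 1.** By (4), Lemma 4 applies to the projection of §3. By (2), (4) and (6), $\mathcal E(S)=8\pi d$. By (5) and (6),
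$$S=I+2\operatorname{ev}\begin{pmatrix}C&B^*\end{pmatrix}X^{-1}\begin{pmatrix}B\\C^*\end{pmatrix}\kappa,\qquad X=X(0)+x+iyJ . \tag{8}$$
This is (1), with $k=2d$ and
$$\alpha_1=-2X(0),\qquad \alpha_2=J,\qquad a=-4\operatorname{ev}\begin{pmatrix}C&B^*\end{pmatrix}J,\qquad b=\begin{pmatrix}B\\C^*\end{pmatrix}\kappa .$$
The pencil in (1) equals $-2X$, so it is invertible everywhere. ∎

## 5. Supplement: the monad equations

The proof of Theorem 1 is complete. We now recover the additional structure that Anand's matrices inherit from the monad.

A *datum of size $d$* consists of $d\times d$ matrices $A,\gamma,\delta$, an $N\times d$ matrix $p$ and a $d\times N$ matrix $q$, such that $\gamma$ is nilpotent and
$$[\gamma,A]=qp,\qquad [\delta,A]=\gamma,\qquad [\delta,\gamma]=0,\qquad p\delta=0,\qquad \delta q=0, \tag{9}$$
$$\operatorname{rank}\begin{pmatrix}\gamma\\z-A\\p\end{pmatrix}=\operatorname{rank}\begin{pmatrix}\gamma&z-A&q\end{pmatrix}=d\qquad\text{for all }z\in\mathbb C. \tag{10}$$
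Up to constant factors, these are the conditions of [2, Theorem B(1)].

**Proposition 5** (compare [2, Theorem B(1),(2)]). *Based unitons of energy $8\pi d$ correspond bijectively to data of size $d$, up to change of basis in $\mathbb C^d$. The matrices in (1) can be chosen so that*
$$[\alpha_1,\alpha_2]+ba=0,\qquad \alpha_2=\operatorname{diag}(\beta,-\beta^*),\qquad \alpha_1^*=\omega\alpha_1\omega,\qquad a^*=\omega b,$$
*where $\beta=(1+\gamma)(1-\gamma)^{-1}$ is unipotent and $\omega$ exchanges the two blocks.*

Regard $B$ as a map $H_+\to\mathbb C^d$ vanishing on $\lambda^nH_+$, and $C$ as a map $\mathbb C^d\to H_-$. Put $R=(z-A)^{-1}$. Then $W=EH_+$ is the graph of $F=CRB:H_+\to H_-$.

Every nonzero invariant subspace contains an eigenvector. So (7) says that $\bigcap_j\ker CA^j=0$ and $\sum_jA^j\operatorname{im}B=\mathbb C^d$. In particular:

(∗) An endomorphism of $\mathbb C^d$ that commutes with $A$ and kills $\operatorname{im}B$ is zero.

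**Lemma 6.** *If constant maps $A',B',C'$ satisfy $(C'+CRA')RB=CRB'$ identically in $z$, then there is a matrix $g$ with $Cg=C'$, $gB=B'$ and $[A,g]=A'$.*

*Proof.* Let $Y$ be the space of vectors $v$ such that $(C'+CRA')Rv=CRw$ for some constant $w$. This $w$ is unique; call it $gv$. By hypothesis, $\operatorname{im}B\subset Y$ and $gB=B'$. For $v\in Y$, multiply by $z$ and use $zR=1+RA$:
$$C'v+CRA'v+(C'+CRA')RAv=Cgv+CRAgv .$$
Letting $z\to\infty$ gives $C'v=Cgv$. The remaining terms show that $Av\in Y$ and $gAv=Agv-A'v$. Hence $Y=\mathbb C^d$. ∎

*Proof of Proposition 5.* **From a uniton to a datum.** Let $q=B|_{\mathbb C^N}$. Write $\lambda C=p+C'$, where $p$ takes values in the constants and $C'$ in $H_-$. For $f\in H_+$,
$$\lambda(f+Ff)=(\lambda f+pRBf)+C'RBf.$$
So the inclusion $\lambda W\subset W$ is equivalent to
$$(C'-CRqp)RB=CRB\lambda . \tag{11}$$
Lemma 6 gives $\gamma$ with $C\gamma=C'$, $\gamma B=B\lambda$ and $[\gamma,A]=qp$. Thus
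$$B(\lambda^ju)=\gamma^jqu,\qquad Cv=\sum_{j\ge0}\lambda^{-j-1}p\gamma^jv. \tag{12}$$
In particular $\gamma^nB=0$ and $p\gamma^n=0$. Hence $[\gamma^{2n},A]=\sum_{i+j=2n-1}\gamma^iqp\gamma^j=0$, and $\gamma^{2n}=0$ by (∗).

By (3), the operator $\lambda\partial$ preserves sections of $W$. Applied to the sections $f+Ff$, this condition reads $C\gamma R^2B=CRqpR^2B$. Since $RqpR=[\gamma,R]$, it is equivalent to
$$CR\gamma RB=0 . \tag{13}$$
Lemma 6 now gives $\delta$ with $C\delta=0$, $\delta B=0$ and $[\delta,A]=\gamma$. In particular $p\delta=0$ and $\delta q=0$. The matrix $[\delta,\gamma]$ kills $\operatorname{im}B$, and it commutes with $A$ by the Jacobi identity, so it vanishes by (∗). This proves (9). Condition (10) follows from (7) and (12).

**The matrices in (1).** Put $D=\operatorname{diag}(1-\gamma,1-\gamma^*)$ and
$$\alpha_1=-2X(0),\quad \alpha_2=\operatorname{diag}(\beta,-\beta^*),\quad a=2\begin{pmatrix}p&q^*\end{pmatrix}D^{-1},\quad b=2D^{-1}\begin{pmatrix}q\\p^*\end{pmatrix}.$$
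The two identities involving $\omega$ are immediate. By (12),
$$BB^*-\gamma BB^*\gamma^*=qq^*,\qquad C^*C-\gamma^*C^*C\gamma=p^*p.$$
Together with $[\gamma,A]=qp$ and its adjoint, these are the four blocks of
$$D\,[\alpha_2,X(0)]\,D=-2\begin{pmatrix}q\\p^*\end{pmatrix}\begin{pmatrix}p&q^*\end{pmatrix}.$$
This is the equation $[\alpha_1,\alpha_2]+ba=0$.

Summing the geometric series from (12) turns (8) into
$$S=I+a\alpha_2^{-1}(-2X)^{-1}b.$$
Let $\theta=2\delta(1-\gamma)^{-1}$ and $\Theta=\operatorname{diag}(\theta,\theta^*)$. By (9) and (12), $[\theta,A]=\beta-1$, $\theta B=0$ and $C\theta=0$. Hence $[\Theta,X]=J-\alpha_2$. Also $\Theta$ commutes with $J$ and $\alpha_2$, while $a\Theta=0$ and $\Theta b=0$. So in the formula for $S$ we may replace $X$ by
$$e^{-iy\Theta}Xe^{iy\Theta}=X(0)+x+iy\alpha_2 .$$
This gives (1).

**Bijectivity.** Only here do we quote two standard results.

- (Kalman [6], with the criterion of [5].) Two representations $C(z-A)^{-1}B$ of the same function that both satisfy (7) differ by a change of basis.
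- (Segal [8].) Let $W(z)$ be a smooth family of subspaces with $\lambda^nH_+\subset W\subset\lambda^{-n}H_+$, whose sections are preserved by $\lambda$, $\bar\partial$ and $\lambda\partial$. Then $W=EH_+$, where each $E(z,\cdot)$ is a uniquely determined unitary Laurent polynomial with $E(z,1)=I$. The map $S=E(\cdot,-1)$ is harmonic, and $E$ satisfies the differential equations in (3).

By the first result, $S$ determines $(A,B,C)$ up to a change of basis. These maps determine $p$ and $q$, and by (∗) they determine $\gamma$ and $\delta$.

Conversely, given a datum, define $B$ and $C$ by (12). The space $\ker C\cap\ker(z-A)$ lies in $\ker p$ and is $\gamma$-invariant by (9). If it were nonzero, it would contain a nonzero vector killed by $\gamma$, contrary to (10). The same argument applies to the adjoints, so (7) holds.

The identities $RqpR=[\gamma,R]$ and $R\gamma R=[\delta,R]$, with $C\delta=0$ and $\delta B=0$, give (11) and (13). The graph of the rational function $CRB$ extends across its poles to a holomorphic family $W$ on $S^2$, with $W(\infty)=H_+$. By (11), (13) and continuity, $W$ satisfies Segal's hypotheses. It therefore comes from a unique based uniton, and the datum of this uniton is the given one. ∎

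## References

Theorem and section numbers for [2] refer to the arXiv version.

1. C. K. Anand, *Uniton bundles*, Comm. Anal. Geom. 3 (1995); arXiv:dg-ga/9508011.
2. C. K. Anand, *A closed form for unitons*, J. Math. Soc. Japan 50 (1998), 737–751; arXiv:dg-ga/9512009.
3. C. K. Anand, *Ward's solitons II: exact solutions*, Canad. J. Math. 50 (1998), 1119–1137.
4. M. J. Ferreira, B. A. Simões and J. C. Wood, *All harmonic 2-spheres in the unitary group, completely explicitly*, Math. Z. 266 (2010); arXiv:0811.1125.
5. M. L. J. Hautus, *Controllability and observability conditions of linear autonomous systems*, Indag. Math. 31 (1969), 443–448.
6. R. E. Kalman, *Irreducible realizations and the degree of a rational matrix*, J. Soc. Indust. Appl. Math. 13 (1965), 520–544.
7. C. Martin and R. Hermann, *Applications of algebraic geometry to systems theory: the McMillan degree and Kronecker indices of transfer functions as topological and holomorphic system invariants*, SIAM J. Control Optim. 16 (1978), 743–755.
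8. G. Segal, *Loop groups and harmonic maps*, in Advances in Homotopy Theory, London Math. Soc. Lecture Note Ser. 139 (1989), 153–164.
9. M. Svensson and J. C. Wood, *Filtrations, factorizations and explicit formulae for harmonic maps*, Comm. Math. Phys. 310 (2012); arXiv:0909.5582.
10. K. Uhlenbeck, *Harmonic maps into Lie groups (classical solutions of the chiral model)*, J. Differential Geom. 30 (1989), 1–50.
11. G. Valli, *On the energy spectrum of harmonic 2-spheres in unitary groups*, Topology 27 (1988), 129–136.
12. G. Valli, *Interpolation theory, loop groups and instantons*, J. Reine Angew. Math. 446 (1994), 137–163.
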